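# The dg category of representations up to homotopy is a permutative A∞-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Abad, Crainic and Dherin proved that the homotopy category of representations up to homotopy of a Lie groupoid is monoidal. They asked whether this structure lifts coherently to the dg category. We construct a lift by closed formulas with integer coefficients. It is strictly associative and unital, and symmetric up to all higher homotopies. We also show that there are exactly two associative universal tensor products, and that arbitrary choices of tensor products of all lengths can be made coherent, uniquely up to equivalence.

## 1. Introduction

### Previous results

Let $\mathrm{Rep}^\infty(G)$ be the dg category of representations up to homotopy of a Lie groupoid $G$, and let $\mathcal D(G)=H^0\mathrm{Rep}^\infty(G)$. In [ACD], a universal formula for an $m$-fold tensor product of objects is encoded by a "universal Maurer–Cartan element" $\omega$. We call $\omega$ a *universal tensor product of length $m$*.

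The main theorem of [ACD] says that each $\omega$ of length 2 makes $\mathcal D(G)$ monoidal, uniquely up to equivalence. Within a one-parameter family of "rigid" elements, exactly two, $\omega_0$ and $\omega_1$, are associative [ACD, Corollary 5.10]. The authors ask whether the monoidal structure can be lifted to the dg category "by making choices of tensor products of all lengths in a coherent way".

Arkhipov and Poliakova [AP1] extended the formulas to homotopy characters of dg Hopf algebras and left the higher homotopies open. Poliakova [P] restated the question and identified the relevant polytopes, and [AP2] proposes a programme for higher diagonals on such polytopes. Liu, Wang and Zhang [LWZ] give explicit monoidal structures for modules over $B_\infty$-algebras, at the level of derived categories.

Two other kinds of results are relevant.

* Limits of symmetric monoidal ∞-categories are symmetric monoidal [Lu]. With the homotopy limit descriptions of [BHW, AØ], this gives an abstract symmetric monoidal structure on the ∞-category of unital representations. We do not claim that fact as new. It supplies neither formulas nor strict identities on the given dg category.
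* The bar construction of simplicial cochains is a dg bialgebra [B], and even a Hopf algebra over the Barratt–Eccles operad [F1]. See [F2] for homotopy uniqueness and [MR] for the cobar construction. For a discrete group, these results concern the endomorphisms of a single object, the trivial representation.

### New results

Write $B\mathcal C$ for the bar construction of a dg category $\mathcal C$. An *A∞-multifunctor* is a morphism of cocategories $B\mathcal C_1\otimes\dots\otimes B\mathcal C_m\to B\mathcal C$ [BLM].

Let $\Sigma_m$ be the set of linear orders on $\{1,\dots,m\}$. Let $\widetilde\Sigma_m$ be the groupoid on this set with exactly one arrow between any two objects. Under substitution of orders these form the categorical Barratt–Eccles operad. Its algebras are the permutative categories, that is, the strictly associative and unital symmetric monoidal categories [May]. The cocategories $\mathcal E_m=B(k\widetilde\Sigma_m)$ form an operad $\mathcal E$, where $k$ is the ground ring.

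**Definition.** A *permutative A∞-structure* on $\mathcal C$ is a sequence of strictly unital A∞-multifunctors
$$\theta_m:\mathcal E_m\otimes (B\mathcal C)^{\otimes m}\to B\mathcal C\qquad(m\ge0)$$
making $B\mathcal C$ an $\mathcal E$-algebra.

The standard orders then give an A∞-bifunctor $\otimes$ and a unit object, for which associativity and the unit laws are *equalities* of A∞-multifunctors. The rest of $\mathcal E$ supplies the symmetry and all its higher coherences.

**Theorem A.** *For every Lie groupoid $G$, the dg category $\mathrm{Rep}^\infty(G)$ has a permutative A∞-structure, given by formulas (2) and (4) below. It restricts to unital representations with normalized cochains. On $\mathcal D(G)$ it induces the monoidal structure of [ACD] associated with $\omega_0$.*

*The same formulas give a permutative A∞-structure on $\mathrm{Tw}\,A$ for every permutative DB-category $A$ over any commutative ring (see §2.2).*

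A *bundle map* between representations is a cochain with only an order-zero component. It need not be closed. Call an A∞-multifunctor on $\mathrm{Rep}^\infty(G)$ *standard* if:

* on underlying graded bundles it is the tensor product;
* its linear components send a bundle map $u$ to $1\otimes\dots\otimes u\otimes\dots\otimes1$;
* its higher components vanish whenever one argument is a bundle map.

**Theorem B.**

1. *Every universal tensor product $\omega$ extends to exactly one standard A∞-multifunctor $\theta^\omega$ on $\mathrm{Rep}^\infty(G)$. These satisfy $\theta^{\omega\circ_i\omega'}=\theta^\omega\circ_i\theta^{\omega'}$.*
2. *Over any ring whose only idempotents are $0\neq1$, the elements $\omega_0$ and $\omega_1$ are the only associative universal tensor products. No rigidity assumption is needed.*

Thus, up to reversing the factors, there is exactly one associative universal formula for a standard A∞-bifunctor.

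The next theorem lifts the uniqueness statement of [ACD]. Its terms are defined in §3 and §6. It concerns operations of positive arity.

**Theorem C.** *Any two universal actions of reduced parameter operads are restrictions of one universal action of an $E_\infty$ parameter operad. In particular, arbitrary universal tensor products $\omega^{(2)},\omega^{(3)},\dots$, one of each length, are operations of an $E_\infty$-structure on $\mathrm{Rep}^\infty(G)$ equivalent to that of Theorem A.*

Section 7 shows that A∞-bifunctors cannot be replaced by dg bifunctors in Theorem A.

The method is to evaluate formulas for *objects* with coefficients in convolution algebras. This produces all formulas for morphisms and homotopies at once. The use of convolution is familiar from Sweedler theory [AJ]. The coaction in §4 is a version of the Berger–Fresse coaction on the interval [BF], whose tensor powers appear in [FG]. We give a closed form and prove directly the identities we need.

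## 2. Conventions

Fix a commutative ring $k$, with $k=\mathbb R$ for Lie groupoids. Complexes are cohomological, and the Koszul sign rule applies. We write $\mathcal C(x,y)$ for the morphisms from $y$ to $x$.

A Maurer–Cartan (MC) element of a dg algebra $K$ is an element $\alpha$ of degree 1 with $d\alpha+\alpha^2=0$. We write $K_\alpha$ for $K$ with differential $d+[\alpha,-]$. As in [ACD], the tensor product of vector bundles is treated as strictly associative and unital.

### 2.1. Cocategories

A *cocategory* is a conilpotent dg cocategory $C=\bigoplus_{x,y}C(x,y)$ with a coaugmentation. Thus $C=k\,\mathrm{Ob}\,C\oplus\overline C$ as complexes, and each object $x$ gives a grouplike element $1_x$. For a map $f:\mathrm{Ob}\,C\to\mathrm{Ob}\,\mathcal C$, form the convolution dg algebra
$$[C,\mathcal C]_f=\prod_{x,y}\mathrm{Hom}\big(C(x,y),\mathcal C(fx,fy)\big).$$

The bar construction $B\mathcal C$ consists of composable words of suspended morphisms, including an empty word at each object. Identity letters are allowed. Morphisms $C\to B\mathcal C$ correspond bijectively to pairs $(f,\tau)$, where $\tau$ is a *twisting cochain*: an MC element of $[C,\mathcal C]_f$ vanishing on all $1_x$.

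The *components* of an A∞-multifunctor are the values of its twisting cochain on tuples of words. The multifunctor is *strictly unital* if its one-letter components preserve identities and its other components vanish whenever a letter is an identity.

### 2.2. DB-categories

We use the many-object version of the DB-algebras of [ACD]. A *DB-category* $A$ has objects and complexes $(A^n(E,F),\partial)$ for $n\ge0$. We call $n$ the *order*. There is an associative composition of complexes
$$\circ:A^n(E,F)\otimes A^p(F,H)\to A^{n+p}(E,H),$$
with identities in order zero. There are also chain maps $d_i:A^n\to A^{n+1}$ for $1\le i\le n$. They satisfy $d_jd_i=d_id_{j-1}$ for $i<j$ and, for $f$ of order $n$,
$$d_i(f\circ g)=d_if\circ g\quad(i\le n),\qquad d_i(f\circ g)=f\circ d_{i-n}g\quad(i>n).$$
A *DB-algebra* is a DB-category with one object.

Put $(A\boxtimes A')^n=A^n\otimes A'^n$, with $d_i$ acting diagonally. The unit for $\boxtimes$ has $k$ in every order. For a dg category $K$, put $(K\otimes A)^n=K\otimes A^n$. We call $A$ *permutative* if it has DB-functors
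$$\mu_m:k\widetilde\Sigma_m\otimes A^{\boxtimes m}\to A\qquad(m\ge 0)$$
satisfying the axioms of an operad action.

Let $|f|$ denote order plus internal degree. The dg category $\mathrm{Tot}\,A=\prod_nA^n$ is graded by $|\cdot|$. For $f$ of order $n$, its product and differential are, as in [ACD],
$$f\star g=(-1)^{n|g|}f\circ g,\qquad \delta f=\partial f+(-1)^{|f|}\sum_{i=1}^n(-1)^id_if .$$
The dg category $\mathrm{Tw}\,A$ has objects $(E,R)$, where $R=R_0+R_1+\cdots$ is an MC element of $\mathrm{Tot}\,A(E,E)$. Its morphisms are those of $\mathrm{Tot}\,A$. For $\phi:(E,R)\to(E',R')$ the differential is
$$D\phi=\delta\phi+R'\star\phi-(-1)^{|\phi|}\phi\star R .$$
Morphisms of order zero are called bundle maps.

**Main example.** Let $A_G$ have as objects the graded vector bundles over the base of $G$. Put
$$A_G^n(E,F)=\Gamma\big(G_n,\mathrm{Hom}(s^*F,t^*E)\big),\qquad\partial=0,$$
and let $d_i$ multiply $g_i$ with $g_{i+1}$. The pointwise tensor product makes $A_G$ permutative. We have $\mathrm{Tw}\,A_G=\mathrm{Rep}^\infty(G)$, with $R_0$ the differential of $E$.

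**Another example.** A cosimplicial permutative dg category $V^\bullet$ gives a permutative DB-category $A^n(E,F)=V^n(v_0E,v_nF)$, where $v_0,v_n$ are the first and last vertex maps. So Theorem A also applies to twisted complexes in $V^\bullet$.

### 2.3. The universal DB-algebra

Let $J$ have basis $a,c$ in degree 0 and $b$ in degree $-1$, with $\partial b=c-a$. The map $\varepsilon:J\to k$ with $\varepsilon(a)=\varepsilon(c)=1$ is a homotopy equivalence.

Put $\Omega^0=k$ and $\Omega^n=J^{\otimes(n-1)}$ for $n\geq1$. On words, define $w\circ w'=wcw'$, and let $d_i$ insert $a$ in position $i$. Let $L_n=b^{n-1}\in\Omega^n$.

By [ACD, §4], morphisms of DB-algebras $\chi:\Omega\to A$ correspond to MC elements of $\mathrm{Tot}\,A$ with $R_0=0$, through $R_n=\chi(L_n)$. This holds over any ring. Indeed, each word arises uniquely from a product of the $L_n$ by inserting letters $a$, and the MC equation is
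$$\partial L_n=\sum_{j=1}^{n-1}(-1)^{j-1}(L_j\circ L_{n-j}-d_jL_{n-1}).$$
For example, in $A_G$ we have $\chi(bac)(g_1,\dots,g_4)=R_2(g_1,g_2g_3)\circ R_1(g_4)$.

For general $R_0$, the extra terms in the equation of order $n\ge1$ are
$$R_0\circ R_n+(-1)^nR_n\circ R_0=[R_0,R_n].$$
Write $A_\alpha$ for $A$ with differential $\partial+[\alpha,-]$. We obtain a natural bijection
$$\mathrm{MC}(\mathrm{Tot}\,A)\cong\{(\alpha,\chi):\ \alpha\in\mathrm{MC}(A^0),\ \chi:\Omega\to A_\alpha\}.\tag{1}$$

A universal tensor product of length $m$ is the same as a DB-morphism $\Omega\to\Omega^{\boxtimes m}$ sending $L_1$ to $L_1^{\otimes m}$. For $m=2$ it is called *associative* if this morphism is coassociative.

## 3. From objects to morphisms

A *parameter space* of arity $m$ is a cocategory $P$ with a morphism $P\to\mathcal E_m$. We require that $P$ be free of finite rank in each degree and that $\overline P$ lie in negative degrees.

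Put $K(P)=\mathrm{Hom}(P,k)$. The morphism to $\mathcal E_m$ amounts to a map $\mathrm{Ob}\,P\to\Sigma_m$ and an MC element $\eta\in K(P)$. Let $\pi_\sigma\in K(P)^0$ be the indicator function of the objects lying over $\sigma$. The $\pi_\sigma$ are orthogonal idempotents with sum 1, and they are closed for the untwisted differential.

A *family* over $P$ is a DB-morphism
$$\Delta:\Omega\to K(P)_\eta\otimes\Omega^{\boxtimes m}\quad\text{with}\quad\Delta(L_1)=1\otimes L_1^{\otimes m}.$$
Universal tensor products are the families over $P=k$, placed over the standard order.

Families can be pulled back and permuted. They can also be composed. If $P'$ has arity $r$, then $\circ_i$ makes $P\otimes P'$ a parameter space of arity $m+r-1$, with MC element $\eta\otimes1+1\otimes\eta'$. Applying $\Delta$, and then $\Delta'$ to the $i$th factor, gives a family $\Delta\circ_i\Delta'$ over $P\otimes P'$.

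**Proposition 1.** *Let $A$ be a permutative DB-category and $\mathcal B=B\,\mathrm{Tw}\,A$. Every family $\Delta$ over $P$ determines a morphism*
$$\theta^\Delta:P\otimes\mathcal B^{\otimes m}\to\mathcal B,$$
*natural in $A$, with the following properties.*

1. *The assignment $\Delta\mapsto\theta^\Delta$ respects pullbacks, permutations, the identity and the compositions $\circ_i$.*
2. *The positive-order part of a component vanishes if one of the words in $\mathcal B$ contains a bundle map.*
3. *The order-zero part of a component vanishes unless exactly one of its $m+1$ arguments is not an object. If that argument is $p\in\overline P$, it is $\eta(p)$ times the permutation isomorphism. If it is a one-letter word $\phi$, it is $1\otimes\dots\otimes\phi_0\otimes\dots\otimes1$. If it is a longer word, it is zero.*

*Proof.* **Step 1: morphisms into $\mathcal B$.** For a cocategory $C$ and $f:\mathrm{Ob}\,C\to\mathrm{Ob}\,A$, define a DB-algebra by
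$$[C,A]_f^n=\prod_{x,y}\mathrm{Hom}\big(C(x,y),A^n(fx,fy)\big).$$
Its product is convolution, and the $d_i$ act on values. The formulas for $\star$ and $\delta$ show that
$$[C,\mathrm{Tot}\,A]_f\to\mathrm{Tot}\,[C,A]_f,\qquad h\mapsto(h_n),\quad h_n(z)=(-1)^{n|z|}h(z)_n,$$
is an isomorphism of dg algebras.

Write an element of degree 1 as $R=R^{\rm ob}+\tau$, where $R^{\rm ob}$ vanishes on $\overline C$ and $\tau$ vanishes on objects. Then $R$ is MC exactly when every $R(1_x)$ is MC and $\tau$ is MC for the differential twisted by $R^{\rm ob}$. The latter condition says that $\tau$ is a twisting cochain with values in $\mathrm{Tw}\,A$.

So morphisms $C\to\mathcal B$ correspond, naturally in $C$, to pairs $(f,R)$ with $R\in\mathrm{MC}(\mathrm{Tot}\,[C,A]_f)$. We omit $f$ from now on.

**Step 2: an operation on MC elements.** Let $A_1,\dots,A_m$ be DB-algebras with MC elements $R^i=(\alpha_i,\chi_i)$, as in (1). In $K(P)\otimes A_1\boxtimes\dots\boxtimes A_m$, define
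$$\Theta^\Delta(R^1,\dots,R^m)=\Big(\eta+\alpha_1+\dots+\alpha_m,\ \ (1\otimes\chi_1\boxtimes\dots\boxtimes\chi_m)\Delta\Big).\tag{2}$$
Each summand of the first entry lies in its own tensor factor. Their sum is therefore MC, and twisting by it gives
$$K(P)_\eta\otimes(A_1)_{\alpha_1}\boxtimes\dots\boxtimes(A_m)_{\alpha_m}.$$
By (1), formula (2) defines an MC element.

This operation is natural in $P$ and the $A_i$, and it respects permutations. Substituting (2) into itself gives
$$\Theta^\Delta(\dots,\Theta^{\Delta'}(\dots),\dots)=\Theta^{\Delta\circ_i\Delta'}(\dots),\tag{3}$$
once the factor $K(P')$ is moved next to $K(P)$.

**Step 3: the multifunctor.** Identify $K(P)$ with $[P,k\widetilde\Sigma_m]$. Tensoring linear maps and then applying $\mu_m$ gives a DB-morphism
$$\kappa:K(P)\otimes[C_1,A]\boxtimes\dots\boxtimes[C_m,A]\to[P\otimes C_1\otimes\dots\otimes C_m,A],$$
natural in the cocategories $C_i$. Let $\mathbf R$ be the MC element corresponding to $\mathrm{id}_{\mathcal B}$. Define $\theta^\Delta$ to be the morphism corresponding to $\kappa\,\Theta^\Delta(\mathbf R,\dots,\mathbf R)$.

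If morphisms $h_i:C_i\to\mathcal B$ correspond to $R^i$, naturality shows that $\theta^\Delta(1\otimes h_1\otimes\dots\otimes h_m)$ corresponds to $\kappa\,\Theta^\Delta(R^1,\dots,R^m)$. Take $h_i=\theta^{\Delta'}$, and let the other $h_j$ be identities. Naturality of $\Theta^\Delta$ moves the inner $\kappa$ outside. The operad axiom for $\mu$ combines the two maps $\kappa$ into one. Then (3) gives
$$\theta^\Delta\circ_i\theta^{\Delta'}=\theta^{\Delta\circ_i\Delta'}.$$
The other assertions in part 1 follow directly from the corresponding properties of $\Theta$ and $\mu$.

For part 2, consider the elements of $[\mathcal B,A]$ that vanish on all words containing a bundle map. They are closed under convolution and the $d_i$, and they include $\mathbf R_n$ for $n\ge1$. Hence they include $\chi(\Omega^n)$ for all $n\ge1$, which proves part 2. Part 3 is read off from the first entry of (2). ∎

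For $P=k$, formula (2) on objects is the definition of $\otimes_\omega$ in [ACD]. So Proposition 1 proves Theorem B(1), except for uniqueness.

A *parameter operad* is an operad $P$ of cocategories, with an operad morphism to $\mathcal E$, such that each $P_m$ is a parameter space. A *universal action* of $P$ consists of families $\Delta_m$ over $P_m$ such that:

* $\Delta_m$ is invariant under the symmetric group $\mathfrak S_m$;
* $\Delta_1$ restricts to the identity at the operad unit;
* $(\circ_i)^*\Delta_{m+r-1}=\Delta_m\circ_i\Delta_r$.

By Proposition 1, a universal action makes $B\,\mathrm{Tw}\,A$ a $P$-algebra for every permutative $A$.

## 4. The closed formula

### 4.1. A universal action of $\mathcal E$

Make $J$ a commutative dg algebra with unit $a$ by setting
$$c^2=c,\qquad bc=cb=b^2=0.$$
Put $\Lambda_m=J^{\otimes m}$, with generators $b_i,c_i$, and let $\gamma_m=c_1\cdots c_m$. The element $\gamma_m$ annihilates every element of negative degree, and every element of degree $-1$ has square zero.

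For $\sigma\in\Sigma_m$, put
$$x_\sigma=\sum_{i=1}^m b_i\prod_{j<_\sigma i}c_j .$$
Its differential telescopes to $\partial x_\sigma=\gamma_m-1$. Write $K_m=K(\mathcal E_m)$, and define in $K_m\otimes\Lambda_m$
$$X_m=\sum_\sigma\pi_\sigma\otimes x_\sigma,\qquad \xi_m=X_m(1-\eta X_m)^{-1}=\sum_{l\ge0}X_m(\eta X_m)^l .\tag{4}$$
The sum is finite because $\Lambda_m$ is bounded below. For $m=0$ we have $\gamma_0=1$ and $\xi_0=0$.

The value of $\xi_m$ on the word of $\mathcal E_m$ with vertices $\sigma_0,\dots,\sigma_l$ is
$$\pm\,x_{\sigma_0}x_{\sigma_1}\cdots x_{\sigma_l}.\tag{5}$$

**Lemma 2.** *We have $X_m\xi_m=\xi_m^2=\gamma_m\xi_m=0$. The assignments $a\mapsto1$, $b\mapsto\xi_m$, $c\mapsto\gamma_m$ define a dg algebra morphism*
$$\rho_m:J\to(K_m)_\eta\otimes\Lambda_m .$$

*Proof.* Drop the index $m$. We have $X^2=\gamma X=0$, and every term of $\xi$ begins and ends with $X$. This gives the three identities. It remains to compute the differential of $\xi$.

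Put $u=1-\gamma$ and $g=(1-\eta X)^{-1}$. The element $u$ is central and $uX=X$. For the untwisted differential, $dX=-u$ and $d\eta=-\eta^2$. Hence
$$d(1-\eta X)=-\eta u(1-\eta X),\qquad dg=g\eta u,\qquad d\xi=-ug-\xi\eta .$$
The twisted differential of $\xi$ is therefore
$$d\xi+\eta\xi+\xi\eta=-ug+\eta Xg=-u=\gamma-1.\qquad∎$$

Identify $\bigoplus_{n\ge1}\Omega^n$ with the tensor algebra $T(J)$. Likewise identify $\bigoplus_{n\ge1}(\Omega^n)^{\otimes m}$ with the subalgebra $T(\Lambda_m)\subset T(J)^{\otimes m}$. Denote concatenation by $\diamond$. Extend $\rho_m$ to a dg algebra morphism for $\diamond$:
$$\Delta_m:T(J)\to(K_m)_\eta\otimes T(\Lambda_m),\qquad \Delta_m(L_n)=\xi_m^{\diamond(n-1)}.$$
In $\Omega^{\boxtimes m}$, the product $\circ$ inserts $\gamma_m=\rho_m(c)$, and $d_i$ inserts $1=\rho_m(a)$. So $\Delta_m$ is a DB-morphism, and hence a family over $\mathcal E_m$.

**Proposition 3.** *The families $\Delta_m$, $m\geq 0$, form a universal action of $\mathcal E$.*

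*Proof.* The elements $X_m$ and $\eta$ are $\mathfrak S_m$-invariant, and $\xi_1=b$. This gives equivariance and the unit axiom.

Both $(\circ_i)^*\Delta_{m+r-1}$ and $\Delta_m\circ_i\Delta_r$ are multiplicative for $\diamond$, and they agree on $a$ and $c$. We must compare their values on $b$. These are
$$\zeta=(\circ_i)^*\xi_{m+r-1}\quad\text{and}\quad\zeta'=\rho(\xi_m)\qquad\text{in}\quad(K_m)_\eta\otimes(K_r)_\eta\otimes\Lambda_{m+r-1},$$
where $\rho$ applies $\rho_r$ to the $i$th factor of $\Lambda_m$. Both have differential $\gamma_{m+r-1}-1$. Put
$$\widehat X=(\circ_i)^*X_{m+r-1}=\sum_{\sigma,\tau}\pi_\sigma\otimes\pi_\tau\otimes x_{\sigma\circ_i\tau}.$$
Lemma 2 gives $\widehat X\zeta=0$. We claim that also $\widehat X\zeta'=0$.

Write $X_m=Ub_i+V+Wc_i$, where $U,V,W$ do not involve the $i$th factor of $\Lambda_m$. Here
$$U=\sum_\sigma\pi_\sigma\otimes\prod_{j<_\sigma i}c_j,$$
and $V$ collects the terms containing $b_h$ with $h<_\sigma i$. Thus $U^2=U$, and $VU=0$ because $b_hc_h=0$. By the definition of substitution of orders,
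$$\widehat X=UX_r+V+W\gamma_r,\qquad \rho(X_m)=\widehat X+U(\xi_r-X_r).$$
Since $\widehat X^2=0$, Lemma 2 gives
$$\widehat X\rho(X_m)=(UX_r+WU\gamma_r)(\xi_r-X_r)=0 .$$
The map $\rho$ is multiplicative, so $\zeta'$ has $\rho(X_m)$ as a left factor. The claim follows.

Now $z=\zeta-\zeta'$ is closed and $\widehat Xz=0$. Write $z=\sum_{l\ge0}z_l$ with
$$z_l\in(K_m\otimes K_r)^l\otimes\Lambda_{m+r-1}^{-l-1}.$$
Suppose $z\neq0$, and take the least $l$ with $z_l\ne0$. Then $\partial z_l=0$ and $\widehat Xz_l=0$, where $\partial$ is the differential of $\Lambda_{m+r-1}$. Hence
$$0=\partial(\widehat Xz_l)=(\gamma_{m+r-1}-1)z_l=-z_l,$$
a contradiction. The argument includes the case $r=0$. ∎

### 4.2. Proof of Theorem A

By Propositions 1 and 3, the morphisms $\theta_m=\theta^{\Delta_m}$ make $B\,\mathrm{Tw}\,A$ an $\mathcal E$-algebra. For $A_G$, the unit object has $R_1=1$ and no other components, so it is the trivial representation.

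**Strict unitality.** Identities of $\mathrm{Tw}\,A$ are bundle maps, so parts 2 and 3 of Proposition 1 apply to them.

For the groupoid argument, (5) shows that $\xi_m$ vanishes on words containing an identity arrow, since $x_\sigma^2=0$. This property passes to convolution products. So the positive-order parts of $\theta_m$ vanish on such words. The order-zero part has the required values by Proposition 1(3).

**Unital representations.** Let $s_j$ insert a groupoid unit as the $j$th argument of a cochain. A morphism $C\to\mathcal B$ lands in the bar construction of unital representations and normalized cochains exactly when its MC element satisfies
$$s_1R_1=1,\qquad s_jR_n=0\quad(n\ge2).\tag{6}$$

For $n\ge2$, define $s_j:\Omega^n\to\Omega^{n-1}$ as follows. The maps $s_1$ and $s_n$ apply $\varepsilon$ to the first and last letter respectively. For $1<j<n$, the map $s_j$ multiplies letters $j-1$ and $j$ in the algebra $J$.

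If $R$ satisfies (6), then $s_j\chi=\chi s_j$. Indeed, a unit adjacent to a letter $a$ is absorbed by a neighbouring arrow. Any other unit is either the sole argument of $R_1$, giving the identity, or an argument of a higher $R_p$, giving zero.

The $s_j$ commute with pointwise tensor products. Applying $s_j$ diagonally to $\xi_m^{\diamond(n-1)}$ produces a factor $(1\otimes\varepsilon^{\otimes m})\xi_m=0$ or $\xi_m^2=0$. In order one, the output of (2) is $R_1^1\otimes\dots\otimes R_1^m$. Hence the construction preserves (6).

**Comparison with [ACD].** At the standard order of $\{1,2\}$, the element $\xi_2$ restricts to $b\otimes a+c\otimes b$. So the tensor product of objects is the one defined by $\omega_0$.

If $\mu$ is omitted, Proposition 1 gives an external product with values in $\mathrm{Tw}(A\boxtimes A')$, natural in $A$ and $A'$. Take $A=A'$ to be the DB-category with two objects, each having endomorphisms $\Omega$, joined in one direction by the universal bimodule $\mathcal T$ of [ACD, §6.1]. It carries the universal closed morphism $T$ of degree zero.

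The composite $(T\otimes1)\star(1\otimes T)$ of linear components is closed and has order-zero part $T_0\boxtimes T_0$. It is therefore a universal Maurer–Cartan morphism $x$ from $\omega_0$ to itself. By naturality, with $R_0$ absorbed into the differential, our bifunctor on $H^0$ is the bifunctor $\otimes_{\omega_0,x}$ of [ACD].

The associator of [ACD] is obtained by evaluating on identities a universal morphism between the two bracketings. For $\omega_0$ the bracketings coincide. A universal endomorphism evaluated on identities is homotopic to the identity [ACD, Theorem 6.8(6)]. So their associator is the identity of $\mathcal D(G)$, as are their unitors. The two monoidal structures agree. ∎

### 4.3. The binary operations

For $n\geq1$, the product of $(E,R)$ and $(F,S)$ has components
$$\sum_{0=i_0<\dots<i_r=n}\pm\Big(\prod_{h=1}^rR_{i_h-i_{h-1}}(g_{i_{h-1}+1},\dots,g_{i_h})\Big)\otimes S_r(g_1\cdots g_{i_1},\ \dots,\ g_{i_{r-1}+1}\cdots g_n).$$
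The sign is the parity of the number of pairs $0<i<j<n$ in which $i$ is a cut point and $j$ is not.

In positive order, the A∞-components are obtained by replacing factors $R$ and $S$, in order, by the given morphisms. Only one factor $S$ occurs, so $E\otimes-$ is a strict dg functor.

For the two orders $\sigma,\tau$ on $\{1,2\}$ we have $x_\sigma x_\tau=\pm b_1b_2$. So the symmetry $E\otimes F\to F\otimes E$ is the flip in order 0, is zero in order 1, and is $\pm\,\mathrm{flip}\circ(R_2\otimes S_2)$ in order 2.

## 5. Proof of Theorem B

### 5.1. A standard multifunctor is determined by its values on objects

We first recall cones, omitting $\star$ from products. Let $\phi:(E,R)\to(E',R')$ be closed of degree $q$. Let $H$ be the direct sum of $E'$ and a shift of $E$. It has inclusions $j:E'\to H$ of degree 0 and $\iota:E\to H$ of degree $q-1$, with corresponding projections $p$ and $p'$. Put
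$$R_H=jR'p+(-1)^{q-1}\iota Rp'+j\phi p'.$$
Then $\delta R_H+R_H^2=j(D\phi)p'=0$. The bundle maps $j$ and $\iota$ satisfy
$$Dj=0,\qquad D\iota=j\phi.\tag{7}$$

Let $F,F'$ be standard multifunctors that agree on objects. Suppose that their components with fewer than $N$ letters agree, where $N\geq1$. Take a tuple of words with $N$ letters in total, and choose a nonempty word in it. Fix all letters except the leftmost letter $\phi$ of that word. Let $Z(\phi)$ be the difference between the components of $F$ and $F'$, allowing the target of $\phi$ to vary.

**(i)** *If $u$ is a bundle map, then $Z(Du)=0$.*

Subtract the twisting cochain equations for $F$ and $F'$, with $u$ in place of $\phi$. Terms built from components with fewer than $N$ letters cancel by induction. Terms with $u$ as a letter cancel because both multifunctors are standard. Only $\pm Z(Du)$ remains.

**(ii)** *If $u$ and $Du$ are bundle maps, then $Z(u\phi)=\pm(1\otimes u\otimes1)Z(\phi)$.*

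Use the equation with $N+1$ letters, with $u$ inserted before $\phi$. Every component with $N+1$ letters in this equation has $u$ or $Du$ as a letter, so it vanishes. In a product of two components, the factor containing $u$ vanishes unless $u$ is its only letter. It is then the left factor, because $u$ precedes $\phi$.

The remaining terms compose two adjacent letters. All of them retain $u$ as a letter, except the one containing $u\phi$. Subtracting the equations for $F$ and $F'$ gives (ii).

If $\phi$ is closed, then (7), (i) and (ii) give
$$0=Z(D\iota)=Z(j\phi)=\pm(1\otimes j\otimes1)Z(\phi).$$
Since $j$ has a left inverse, $Z(\phi)=0$.

For arbitrary $\phi$, use the cone of the identity of its target. There $D\iota=j$, so (ii) applies to both $\iota$ and $j$. The morphisms $D\phi$ and $D(\iota\phi)=j\phi-\iota D\phi$ are closed. Hence
$$0=Z(D(\iota\phi))=\pm(1\otimes j\otimes1)Z(\phi)\pm(1\otimes\iota\otimes1)Z(D\phi)=\pm(1\otimes j\otimes1)Z(\phi).$$
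So $Z(\phi)=0$. Induction on $N$ completes the proof of Theorem B(1). ∎

### 5.2. Classification of associative tensor products

Let $\Delta:\Omega\to\Omega\boxtimes\Omega$ be coassociative, with $\Delta L_1=L_1\otimes L_1$. Then $\Delta a=a\otimes a$ and $\Delta c=c\otimes c$. The cycles of degree $-1$ in $J\otimes J$ are the multiples of $\partial(b\otimes b)$. Hence, for some $t\in k$,
$$\Delta b=(1-t)(b\otimes a+c\otimes b)+t(b\otimes c+a\otimes b).$$
The coefficient of $b\otimes a\otimes c$ in the coassociativity equation gives $t(1-t)=0$. So $t\in\{0,1\}$. After reversing the factors if necessary, we may assume $t=0$.

Let $\Delta^0$ be the diagonal of $\omega_0$. On $J^{\otimes d}$ it is the tensor power of the coassociative diagonal $b\mapsto b\otimes a+c\otimes b$. Suppose that $\Delta=\Delta^0$ in orders below $n$, where $n\ge3$. Put $d=n-1\geq2$ and $\beta=b^d$.

Every word of length $d$ other than $\beta$ is generated by lower orders under $\circ$ and the $d_i$. Thus $\Delta=\Delta^0$ on these words, and
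$$z=\Delta\beta-\Delta^0\beta$$
is a cycle. We must show that $z=0$.

Let $Q=\mathrm{Hom}(J^{\otimes d},k)$, with the product dual to $\Delta$. This product is associative and satisfies the Leibniz rule for the dual differential $\partial^*$. The dual basis element $w^*$ has degree equal to the number of letters $b$ in $w$. Products of total degree below $d$ agree with those defined by $\Delta^0$.

Call a word without $b$ a *vertex*. Let $w^+$ and $w^-$ be the vertices obtained from $w$ by replacing every $b$ by $c$ and by $a$, respectively. For a vertex $x$ and a word $w\ne\beta$,
$$x^*w^*=\delta_{x,w^+}w^*,\qquad w^*x^*=\delta_{x,w^-}w^*.\tag{8}$$
In particular, the $x^*$ are orthogonal idempotents.

Write $x^*\beta^*=\lambda_x\beta^*$ and $\beta^*x^*=\nu_x\beta^*$. By associativity, the $\lambda_x$ are orthogonal idempotents of $k$. So at most one of them is nonzero, and that one equals 1. The same holds for the $\nu_x$.

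Now let $v^*,w^*$ have positive degrees with sum $d$. By (8) and associativity, $v^*w^*=0$ unless $v^-=w^+$. This equality forces $(v,w)=(v_I,w_I)$ for a nonempty proper subset $I\subset\{1,\dots,d\}$, where:

* $v_I$ has $c$ in the positions of $I$ and $b$ elsewhere;
* $w_I$ has $b$ in the positions of $I$ and $a$ elsewhere.

*Some product $v_I^*w_I^*$ is nonzero.* Otherwise, every product of two positive-degree elements with total degree $d$ would vanish. Let $v$ be any word with $d-1$ letters $b$, and put $x=v^+$. The Leibniz rule would give
$$\partial^*v^*=\partial^*(x^*v^*)=x^*\,\partial^*v^*.$$
Since $\partial^*v^*=\pm\beta^*$, this means $\lambda_{v^+}=1$. Taking $v=cb^{d-1}$ and $v=ab^{d-1}$ gives two distinct vertices with $\lambda_x=1$, a contradiction.

By (8), a nonzero product $v_I^*w_I^*\in k\beta^*$ is fixed by $(c^d)^*$ on the left and by $(a^d)^*$ on the right. Therefore $\lambda_{c^d}=\nu_{a^d}=1$, and all other $\lambda_x,\nu_x$ vanish. So the terms of $\Delta\beta$ containing $\beta$ are exactly $c^d\otimes\beta+\beta\otimes a^d$, as they are for $\Delta^0$. It follows that
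$$z=\sum_Iz_I\,v_I\otimes w_I,\qquad z_I\in k.$$

Fix $I$, and obtain $v'$ from $v_I$ by changing one $b$ to $a$. No word $v_{I'}$ contains $a$, and the words $w_{I'}$ are distinct. So the coefficient of $v'\otimes w_I$ in $\partial z$ is $\pm z_I$. Since $\partial z=0$, we get $z=0$.

By induction, $\Delta=\Delta^0$. Reversing the factors gives $\omega_1$. This proves Theorem B(2). ∎

## 6. Proof of Theorem C

For a parameter space $P$, let $P_\eta$ denote $P$ with the differential dual to that of $K(P)_\eta$. If $P$ is a parameter operad, the complexes $(P_m)_\eta$ form a dg operad, because $(\circ_i)^*\eta=\eta\otimes1+1\otimes\eta$.

Call $P$ *reduced* if $P_0=0$ and $P_1=k$. Call it $E_\infty$ if every counit $(P_m)_\eta\to k$, $m\ge1$, is a quasi-isomorphism. The symmetric groups act freely on $P_m$, since they act freely on $\Sigma_m$.

Up to signs of basis elements, $(\mathcal E_m)_\eta$ is the unnormalized chain complex of the contractible nerve of $\widetilde\Sigma_m$. So $\mathcal E$ is $E_\infty$, and so is the reduced suboperad $\mathcal E^{\rm red}$ that agrees with it in arities $m\ge2$. Two actions of $E_\infty$ operads are called *equivalent* if both are restrictions of a third.

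**Lemma 4.** *Let $Z$ be a parameter space of arity $m$ with an $\mathfrak S_m$-action over $\mathcal E_m$. Let $Y\subset Z$ be an invariant parameter subspace that is a graded direct summand. Every invariant family over $Y$ extends to an invariant family over $Z$.*

*Proof.* Let $I$ be the kernel of $K(Z)_\eta\to K(Y)_\eta$. It lies in nonnegative degrees. Put $M=(\Omega^n)^{\otimes m}$, and let $N$ be the kernel of the augmentation $\varepsilon:M\to k$. The complex $N$ is bounded and contractible.

For $V=I$, $K(Z)$ or $K(Y)$, the group $\mathfrak S_m$ permutes the summands of $V=\bigoplus_\sigma\pi_\sigma V$ simply transitively. So, as a graded module, $(V\otimes M)^{\mathfrak S_m}$ is identified with $\pi_\sigma V\otimes M$ for one fixed $\sigma$, and likewise with $N$ in place of $M$. This has two consequences.

* Invariant elements of $K(Y)\otimes M$ have invariant lifts to $K(Z)\otimes M$.
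* The complex $(I\otimes N)^{\mathfrak S_m}$ is acyclic. Indeed, its filtration by degree in $I$ is finite in each total degree, and the graded pieces $\pi_\sigma I^l\otimes N$ are contractible.

We construct $\omega_n=\Delta(L_n)$ by induction, with $\omega_1$ prescribed. For $n\ge2$, the lower orders determine an invariant cycle $r_n=\Delta(\partial L_n)$ of degree $2-n$. We must solve $d\omega_n=r_n$.

Choose an invariant lift $\tilde\omega_n$ of the given element over $Y$. Then $y=r_n-d\tilde\omega_n$ is an invariant cycle in $I\otimes M$, and $(1\otimes\varepsilon)y=0$. For $n\ge3$ this holds because $I^{2-n}=0$. For $n=2$ it holds because $r_2=\gamma_m-1$ and $(1\otimes\varepsilon)\tilde\omega_2\in K(Z)^{-1}=0$.

So $y=dy'$ for some $y'\in(I\otimes N)^{\mathfrak S_m}$. Put $\omega_n=\tilde\omega_n+y'$. ∎

**Gluing actions.** Coproducts, free operads and pushouts of operads in dg coalgebras are formed on the underlying dg operads. We use two cases: coproducts of reduced parameter operads, and pushouts along $\mathrm{Free}(Y)\to\mathrm{Free}(Z)$. In the second case, $Y\subset Z$ has arity at least 2 and splits equivariantly as an inclusion of graded modules.

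In each arity, the resulting graded module is a finite direct sum, indexed by leaf-labelled trees, of tensor products of the given modules and $Z/Y$. It is free of finite type. Its degree-zero part is spanned by objects and receives no differential. So the result is again a reduced parameter operad.

Compatible universal actions glue along these constructions. To see this, regard a family as a sequence of chain maps $P_\eta\otimes\Omega^n\to(\Omega^n)^{\otimes m}$ satisfying
$$p(d_iw)=d_ip(w),\qquad p(w\circ w')=\sum\pm\,p'(w)\circ p''(w'),\qquad p(L_1)=\varepsilon(p)L_1^{\otimes m}.$$
Here $\sum p'\otimes p''$ is the coproduct of $p$, and $\varepsilon(p)$ is its counit.

The action axioms say that each $\Omega^n$ is a coalgebra over the dg operad $P_\eta$. Such structures extend to coproducts, free operads and pushouts by their universal properties. The three displayed identities persist, because composites of families are families and the new operad is spanned by composites.

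**Construction.** Let $P',P''$ be reduced parameter operads with universal actions. Start with $Q^{(1)}=P'\sqcup P''$. Suppose that $Q^{(m-1)}$ has been constructed, where $m\ge2$, and let $Y$ be its arity-$m$ part.

Let $\mathbb I$ be the cocategory with objects $0,1$, one edge of degree $-1$, and zero differential. Let $\eta_{\mathbb I}$ be dual to that edge. Form the mapping cylinder
$$Z=(Y\otimes\mathbb I)\sqcup_{Y\otimes1_1}\mathcal E_m .$$
It is a parameter space, with MC element $\eta\otimes1+1\otimes\eta_{\mathbb I}$ on $Y\otimes\mathbb I$ and $\eta$ on $\mathcal E_m$. The complex $Z_\eta$ is the usual mapping cylinder of $Y_\eta\to(\mathcal E_m)_\eta$. Its counit is therefore a quasi-isomorphism.

The inclusion $Y=Y\otimes1_0\subset Z$ splits equivariantly as a map of graded modules. By Lemma 4, the family over $Y$ extends to $Z$. So the action extends to
$$Q^{(m)}=Q^{(m-1)}\sqcup_{\mathrm{Free}(Y)}\mathrm{Free}(Z).$$
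This step leaves arities below $m$ unchanged, and its arity-$m$ part is $Z$. The sequence therefore stabilizes in each arity. Its colimit $Q$ is an $E_\infty$ parameter operad with a universal action extending both given actions.

For the last assertion of Theorem C, take $P'=\mathcal E^{\rm red}$. Take $P''$ to be the free operad on one free $\mathfrak S_m$-orbit of objects in each arity $m\geq 2$, acting through $\omega^{(m)}$ and its permutations. ∎

## 7. A∞-bifunctors are necessary

**Proposition 5.** *Let $G$ be a Hausdorff Lie groupoid with an arrow that is not a unit. Then neither $\mathrm{Rep}^\infty(G)$ nor its unital version admits a monoidal dg category structure whose unit is homotopy equivalent to the trivial representation.*

*Proof.* Let $U$ be such a unit. By the Eckmann–Hilton argument, $\mathrm{End}(U)$ is graded commutative. So every element of degree 1 has square zero.

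Each fibre of $U$ is homotopy equivalent to $\mathbb R$, so $U^0$ has nonzero fibres. Choose a non-unit arrow $g$. Using bump functions, choose a cochain $f$ of order 1 and internal degree 0 that vanishes on units and satisfies $f(g)f(g^{-1})\ne0$. Then $|f|=1$ and $(f\star f)(g,g^{-1})\ne0$, a contradiction. ∎
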